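\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\sform}{sform}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathfrak F}
\newcommand{\C}{\mathfrak C}
\newcommand{\X}{\mathfrak X}
\newcommand{\FF}{\mathbf F}
\newcommand{\epi}{\twoheadrightarrow}

\title{On Lin's theorem concerning $S_n$-closed subformations\\
of a one-generated formation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
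\maketitle

\begin{abstract}
Only finite groups are considered. C.~Lin recently answered Problem~14.81
of the \emph{Kourovka Notebook} in the negative, by finding an infinite
strictly descending chain of $S_n$-closed subformations in the formation
generated by a group $(\SL_2(5)\rtimes C_2)\times\SL_2(5)$ of order
$28800$. We give a short and elementary proof of this theorem. It
requires no description of the groups in that formation: two consecutive
terms of the chain are separated by one central element in a lift of the
graph of an epimorphism. In addition, every term of our chain is
generated by a single explicit group.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{Keywords:} finite group, one-generated formation,
subnormal subgroup, subdirect product.\newline
\textit{Mathematics Subject Classification (2020):} 20D10, 20D35, 20F17.}
\endgroup

\section{Introduction}

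In this note the word ``group'' means a finite group. A \emph{formation}
is a non-empty class of groups which contains all epimorphic images and
all finite subdirect products of its members. It is \emph{$S_n$-closed}
if it also contains all subnormal subgroups of its members. The least
formation and the least $S_n$-closed formation containing a group $G$ are
denoted by $\form(G)$ and $\sform(G)$, respectively, and the formations
$\form(G)$ are called \emph{one-generated}. For other terminology, see
\cite{DoerkHawkes}.

Gasch\"utz asked whether the number of subformations of $\form(G)$ is
always finite \cite[Problem~9.59]{Kourovka}. This is so for soluble $G$,
by a theorem of Bryant, Bryce and Hartley \cite{BBH}, and for $G$ of
socle length at most $2$, by a theorem of Burichenko
\cite{Burichenko2008}. In 2012 Burichenko showed that it fails for a
double cover of $S_5$ (see \cite[Theorem~1]{Burichenko2013} and the
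account in \cite[Section~1]{Lin}).

A.~N.~Skiba and L.~A.~Shemetkov raised the same finiteness problem for
$S_n$-closed subformations \cite[Problem~14.81]{Kourovka}. Its negative
solution is the main theorem of Lin's paper \cite{Lin}. The purpose of
this note is to give a simpler proof of that theorem, in the following
form.

\begin{maintheorem}\label{thm:main}
For a suitable group $G_0$ of order $28800$, the formation
$\F=\form(G_0)$ is $S_n$-closed and admits an infinite chain
\[
 \F\supseteq\C_1\supsetneq\C_2\supsetneq\C_3\supsetneq\cdots
\]
of $S_n$-closed formations, each of which is one-generated. In
particular, infinitely many subformations of $\F$ are both $S_n$-closed
and one-generated.
\end{maintheorem}

As in \cite{Lin}, we take $G_0=A\times L$, where $L=\SL_2(5)$ and
$A=L\rtimes C_2$ is a double cover of $S_5$.

Let us compare the two proofs. Lin determines the derived subgroup of
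every group in $\F$, by means of the automorphisms of $L$, twisted
diagonal subgroups and their normalizers, and the theory of components.
This description is used to define central-valued multilinear maps
$\mu_k^H$ for all $H\in\F$. The chain consists of the classes on which
these maps vanish, and so their closure under epimorphic images,
subdirect products and subnormal subgroups has to be verified. None of
these steps occurs below. We put $\C_k=\sform(H_k)$ for certain groups
$H_k$, so that the closure properties hold by definition. The inclusion
$\C_{k+1}\subseteq\C_k$ comes from cutting $\FF_2^{k+1}$ into two
parallel hyperplanes. Its strictness comes from
Lemma~\ref{lem:central}, which finds central elements in subgroups of
direct powers of $A$. The only facts behind that lemma are the normal
structure of $S_5$ and the uniqueness of the involution in $L$. Note also
that the terms of our chain are one-generated by construction. For the
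chain in \cite{Lin}, this property belongs to a second theorem, which
concerns all $S_n$-closed subformations of $\F$ and rests on Burichenko's
classification. We neither use nor reprove that second theorem.

Several ingredients are borrowed. The group $G_0$, the idea of factoring
out the central elements of even weight, and the parity count in
Lemma~\ref{lem:strict} are due to Lin. Our groups $H_d$ are a variant of
Lin's groups, with affine functions in place of linear ones, and the
element $z_T$ of Lemma~\ref{lem:central} plays the part of a value of
$\mu_d^H$. The lemmas of Section~\ref{sec:prelim} are known and appear in
\cite[Section~2]{Lin}. The proof of Lemma~\ref{lem:central} adapts the
classical argument for the independence of non-abelian simple quotients,
which goes back to P.~Hall \cite{Hall}; compare its use for prescribing
the values of a word in \cite{Lubotzky}. The splitting in
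Lemma~\ref{lem:descent} is the familiar recursion for Reed--Muller codes
\cite[Chapter~13]{MacWilliamsSloane}.

Section~\ref{sec:prelim} contains the description of $\sform(G)$ and the
definition of $A$. The lemma on central elements is proved in
Section~\ref{sec:central}, and Theorem~\ref{thm:main} is deduced from it
in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We use the standard fact that the formation $\form(\X)$ generated by a
non-empty class $\X$ consists of the epimorphic images of the finite
subdirect products of groups in $\X$ (see \cite[p.~348]{BBH} or
\cite[Chapter~II]{DoerkHawkes}). Let us call a subgroup of a direct
product \emph{admissible} if its projection to each factor is subnormal
in that factor. For a group $G$, let $G^*$ be the external direct product
of its subnormal subgroups.

\begin{lemma}\label{lem:closure}
The members of $\sform(G)$ are precisely the epimorphic images of the
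admissible subgroups of the direct powers $G^m$, $m\geq1$. Furthermore,
$\sform(G)=\form(G^*)$.
\end{lemma}

\begin{proof}
Let $\X$ be the class of groups isomorphic to subnormal subgroups of $G$.
By the fact just quoted, $\form(\X)$ consists of the groups $H$ for which
there is an epimorphism $f:D\epi H$ with $D$ admissible in some $G^m$. If
$U$ is subnormal in such a group $H$, then $f^{-1}(U)$ is subnormal in
$D$ and therefore admissible, so $U\in\form(\X)$. Thus $\form(\X)$ is
$S_n$-closed. As $G\in\X\subseteq\sform(G)$, we get
$\form(\X)=\sform(G)$. Also $\form(\X)=\form(G^*)$, because a direct
product lies in a formation exactly when all its factors do.
\end{proof}

Put $L=\SL_2(5)$, $z=-I$ and $Z=\langle z\rangle$. The matrix
$M=\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)\in\GL_2(5)$
has scalar square, so we may form the group
\[
 A=L\rtimes\langle t\rangle,\qquad |A|=240,
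\]
where $t$ has order $2$ and acts on $L$ as conjugation by $M$. Sending
$xt^e$ ($x\in L$) to the class of $xM^e$ defines a homomorphism
$A\to\PGL_2(5)$. It is onto, since $\det M=3$ is not a square in $\FF_5$.
As $\PGL_2(5)\simeq S_5$, we obtain an epimorphism
\[
 \sigma:A\epi S_5,\qquad \ker\sigma=Z,\qquad \sigma^{-1}(A_5)=L.
\]
Let $\varepsilon:A\epi(\FF_2,+)$ be the epimorphism with kernel $L$; thus
$\varepsilon(a)$ is the parity of the permutation $\sigma(a)$.

Recall that the subnormal subgroups of $S_5$ are $1$, $A_5$ and $S_5$,
and that $[A_5,A_5]=A_5$. An involution in $L$ is diagonalizable with
eigenvalues $\pm1$ and has determinant $1$, so it equals $z$. Hence, for
$a\in A$,
\begin{equation}\label{eq:square}
 \sigma(a)\text{ is an involution of }A_5
 \quad\Longrightarrow\quad a^2=z,
\end{equation}
because in this case $a\in L\setminus Z$ and $a^2\in Z$.

\begin{lemma}\label{lem:ambient}
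We have $\sform(A)=\form(A\times L)$.
\end{lemma}

\begin{proof}
Let $U$ be a subnormal subgroup of $A$ not contained in $Z$. Then
$\sigma(U)\geq A_5$, so $z\in U$ by \eqref{eq:square}, and therefore
$U\geq L$. Consequently $A^*\simeq A\times L\times Z$. Since
$Z\simeq A/L$, the assertion follows from Lemma~\ref{lem:closure}.
\end{proof}

\section{Central elements in the admissible subgroups of
\texorpdfstring{$A^\Omega$}{powers of A}}\label{sec:central}

For a finite set $\Omega$, we view the direct power $A^\Omega$ as the
group of all functions $\Omega\to A$. If $T\subseteq\Omega$, then $z_T$
denotes the function equal to $z$ on $T$ and to $1$ elsewhere. It is
central in $A^\Omega$.

\begin{lemma}\label{lem:central}
Let $G$ be an admissible subgroup of $A^\Omega$, let
$x_1,\ldots,x_d\in G$, where $d\geq1$, and put
\begin{equation}\label{eq:T}
 T=\{i\in\Omega:\varepsilon(x_1(i))=\cdots=\varepsilon(x_d(i))=1\}.
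\end{equation}
Then $z_T\in G$.
\end{lemma}

\begin{proof}
For $j\in\Omega$, let $N_j$ be the kernel of the homomorphism
\[
 \varphi_j:G\to S_5,\qquad x\mapsto\sigma(x(j)).
\]
Fix $i\in T$, and let $B=\{j\in\Omega:N_j=N_i\}$. It is enough to show
that $B\subseteq T$ and $z_B\in G$, for then $T$ is a disjoint union of
such sets $B$, and $z_T$ is the product of the corresponding elements
$z_B$.

\smallskip
\emph{(1) $\varphi_i(G)=S_5$ and $B\subseteq T$.}
The subgroup $\varphi_i(G)$ is subnormal in $S_5$ and contains the odd
permutation $\varphi_i(x_1)$, so it equals $S_5$. If $j\in B$, then
$\varphi_j$ has the same kernel as $\varphi_i$, and hence
$\varphi_j=\alpha_j\circ\varphi_i$ for some automorphism $\alpha_j$ of
$S_5$. Automorphisms preserve parity, so $j\in T$.

\smallskip
\emph{(2) There is a subgroup $R\leq G$ such that $\varphi_i(R)\geq A_5$
and $R\leq N_j$ for all $j\notin B$.}
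Among the normal subgroups $R$ of $G$ with $\varphi_i(R)\geq A_5$, choose
one of least order. Let $j\notin B$. Since $N_j\neq N_i$ and
$|G:N_j|\leq|S_5|=|G:N_i|$, we have $N_j\nleq N_i$. Thus $\varphi_i(N_j)$
is a non-trivial normal subgroup of $S_5$, and
\[
 \varphi_i(R\cap N_j)\geq\varphi_i([R,N_j])\geq[A_5,A_5]=A_5.
\]
By the choice of $R$, this forces $R\leq N_j$.

\smallskip
\emph{(3) $z_B\in G$.}
Take $y\in R$ such that $\varphi_i(y)$ is an involution of $A_5$. If
$j\in B$, then $\varphi_j(y)=\alpha_j(\varphi_i(y))$ is also an
involution of $A_5$, so $y(j)^2=z$ by \eqref{eq:square}. If $j\notin B$,
then $y(j)\in Z$, so $y(j)^2=1$. Therefore $z_B=y^2\in G$.
\end{proof}

\section{The chain and the proof of Theorem A}\label{sec:proof}

For $d\geq0$, let $V_d=\FF_2^d$. A function $V_d\to\FF_2$ is
\emph{affine} if it is the sum of a linear function and a constant.
Define
\begin{align*}
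 P_d&=\{x\in A^{V_d}:\varepsilon\circ x\text{ is affine}\},\\
 K_d&=\{z_T:T\subseteq V_d,\ |T|\text{ is even}\},
 \qquad H_d=P_d/K_d.
\end{align*}
Here $P_d$ is a subgroup of $A^{V_d}$ containing all constant functions,
and $K_d$ is a central subgroup of $P_d$. Observe that $H_0\simeq A$.

\begin{lemma}\label{lem:descent}
If $d\geq0$, then $H_{d+1}\in\form(H_d)$.
\end{lemma}

\begin{proof}
Restriction to the two halves $V_d\times\{0\}$ and $V_d\times\{1\}$ of
$V_{d+1}$ identifies $P_{d+1}$ with a subgroup of $P_d\times P_d$. This
subgroup contains $(x,x)$ for every $x\in P_d$, so it is subdirect.
Moreover, $K_d\times K_d\leq K_{d+1}$. Hence $H_{d+1}$ is a quotient of
$P_{d+1}/(K_d\times K_d)$, which is a subdirect product of two copies of
$H_d$.
\end{proof}

\begin{lemma}\label{lem:strict}
If $d\geq1$, then $H_d\notin\sform(H_{d+1})$.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{lem:closure}, there are an admissible
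subgroup $D\leq H_{d+1}^m$ and an epimorphism $f:D\epi H_d$. Consider its
graph
\[
 \Gamma=\{(f(u),u):u\in D\}\leq H_d\times H_{d+1}^m,
\]
and let $G$ be the full inverse image of $\Gamma$ in
$P_d\times P_{d+1}^m$. Then $G\leq A^\Omega$, where $\Omega$ is the
disjoint union of $\Omega_0=V_d$ and $m$ copies
$\Omega_1,\ldots,\Omega_m$ of $V_{d+1}$.

The projections of $G$ to the $m+1$ factors are the full inverse images
of those of $\Gamma$. So $G$ projects onto $P_d$, and onto a subnormal
subgroup of each copy of $P_{d+1}$. Evaluation at any point maps $P_d$ or
$P_{d+1}$ onto $A$, since these groups contain the constant functions.
Hence $G$ is admissible in $A^\Omega$.

As $G$ projects onto $P_d$, we can choose $x_1,\ldots,x_d\in G$ with
\[
 \varepsilon(x_r(v))=v_r
 \qquad\bigl(v=(v_1,\ldots,v_d)\in\Omega_0,\ 1\leq r\leq d\bigr).
\]
Define $T$ by \eqref{eq:T}. Then $z_T\in G$ by Lemma~\ref{lem:central}.
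The set $T\cap\Omega_0$ consists of the single point $(1,\ldots,1)$. For
$s\geq1$, the set $T\cap\Omega_s$ is given by $d$ affine equations in
$d+1$ unknowns over $\FF_2$. It is therefore empty or a coset of a
non-zero subspace, and in both cases its size is even. Thus the component
of $z_T$ in $P_d$ lies outside $K_d$, while its other $m$ components lie
in $K_{d+1}$. In other words, the image of $z_T$ in $\Gamma$ is $(h,1)$
with $h\neq1$. This means that $f(1)\neq1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0=A\times L$, so that $|G_0|=240\cdot120=28800$, and put
$\C_k=\sform(H_k)$ for $k\geq0$. These formations are $S_n$-closed by
definition, and $\C_0=\form(G_0)=\F$ by Lemma~\ref{lem:ambient}.
Lemma~\ref{lem:descent} gives $H_{k+1}\in\C_k$, whence
$\C_{k+1}\subseteq\C_k$ for all $k\geq0$. For $k\geq1$ this inclusion is
strict, because $H_k\in\C_k\setminus\C_{k+1}$ by Lemma~\ref{lem:strict}.
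Finally, $\C_k=\form(H_k^*)$ by Lemma~\ref{lem:closure}, so each $\C_k$
is one-generated.
\end{proof}

\begin{remark}
The field $\FF_5$ may be replaced by $\FF_q$ for any odd prime power
$q\geq5$. Take $L=\SL_2(q)$ and
$M=\left(\begin{smallmatrix}0&1\\c&0\end{smallmatrix}\right)$, where $-c$
is a non-square, and read $\PGL_2(q)$ and $\PSL_2(q)$ for $S_5$ and
$A_5$. The simple group $\PSL_2(q)$ has index $2$ in $\PGL_2(q)$ and is
its only proper non-trivial subnormal subgroup, and $-I$ is the only
involution of $L$. Hence the proofs above apply unchanged, and they give
the conclusions of Theorem~\ref{thm:main} for a group $G_0$ of order
$2q^2(q^2-1)^2$.
\end{remark}

\end{document}
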